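\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Centers of pseudoholomorphic Bishop discs and the Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. We give short proofs of the two theorems of Kruzhilin and Sukhov relating the Levi form of a generic submanifold of an almost complex manifold to its Bishop discs. Both follow from one family of discs and one estimate for the Laplacian.

\bigskip

\noindent R\'esum\'e. Nous donnons des preuves courtes de deux th\'eor\`emes de Kruzhilin et Sukhov sur les disques de Bishop, \`a l'aide d'une estimation \'el\'ementaire pour le laplacien.

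\bigskip

\noindent Key words: pseudoholomorphic disc, generating submanifold, Levi form, Green function.

\section{Introduction}

The position of small holomorphic discs with boundaries on a real submanifold $E$ is governed by the Levi form of $E$. Kruzhilin and Sukhov \cite{KS} established two theorems of this kind in almost complex manifolds. The first answers a question of Ivashkovich and Rosay \cite{IR}: a Levi flat hypersurface contains a pseudoholomorphic disc in every complex tangent direction. The second is an analog of a theorem of Hill and Taiani \cite{HT}: if the Levi form of a generic submanifold $E$ is not zero, then $E$ locally bounds a manifold covered by attached discs. We reprove both, keeping their original numbers 3.1 and 4.1.

In section 2 we make $E$ linear by a smooth change of coordinates. One application of the implicit function theorem then corrects the affine discs $q+\zeta v$ to pseudoholomorphic discs $f$ attached to $E$. If $r$ defines $E$, then $r\circ f$ vanishes on the circle and its Laplacian is a value of the Levi form. Both theorems are read off from this Dirichlet problem.

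In section 3 we treat the Levi flat case. We keep the plan of \cite{KS}, which is to show that small attached discs lie in the hypersurface. There this is done by constructing a foliation by strictly pseudoconvex hypersurfaces. Here it follows because $r\circ f$ satisfies a homogeneous differential inequality with small coefficients. Another proof, for real analytic data only, is due to Alexandre and Mazzilli \cite{AM}.

In section 4 the Levi form is non-zero. The proof in \cite{KS} normalizes the structure along a disc, passes by non-isotropic dilations to a model structure (in general non-integrable), adapts the discs of Boggess and Pitts \cite{BPi} to the model, and perturbs them back. We need none of these steps. The center of our disc of radius $t$ is even in $t$, hence smooth in $t^2$, and it leaves $E$ with non-zero velocity with respect to $t^2$. So the centers form the required manifold. The argument is the same in every CR dimension. It gives a $C^\infty$ manifold, where \cite{KS} gives a $C^k$ manifold for each finite $k$. For hypersurfaces, Sukhov and Tumanov \cite{ST1,ST2} obtained filling theorems under weaker hypotheses, by dilations or by a much finer analysis of Bishop's equation.

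The ingredients are classical. Straightening the boundary condition is customary for curves with totally real boundary, and the Schwarz problem is used to construct Bishop discs in \cite[section 3.2]{ST1}. In the integrable case, shrinking round discs are used in \cite{HT}, and the displacement of their centers along the Levi form is familiar from \cite{BPo}. The lemma on even functions is Whitney's \cite{Wh}. Our contribution is to show that these tools suffice in the almost complex case, with no normalization of the structure beyond its value at one point.

\section{Existence of Bishop discs}

\subsection{Almost complex manifolds and the Levi form}

Manifolds, structures and defining functions are of class $C^\infty$. Let $(M,J)$ have complex dimension $n$, and let $\D$ be the unit disc with coordinate $\zeta=x+iy$ and boundary $b\D$. A map $f:\D\to M$ is a {\it $J$-holomorphic disc} if $f_y=J(f)f_x$, or equivalently
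\begin{equation}\label{CR}
f_x+J(f)f_y=0 .
\end{equation}
Solutions of class $C^2$ are smooth in $\D$ by elliptic regularity: in a chart, applying $\partial_x-J(f)\partial_y$ to (\ref{CR}) expresses $\Delta f$ as a smooth function of $f$ and $df$.

For a real submanifold $E$ put $H_qE=T_qE\cap JT_qE$. As in \cite{KS}, we call $E$ {\it generating} (or generic) if $T_qE+JT_qE=T_qM$ for all $q\in E$. A {\it Bishop disc} for $E$ is a $J$-holomorphic disc, continuous on $\overline\D$, with $f(b\D)\subset E$.

The {\it Levi form} of a real function $r$ at $q$ is the quadratic form
$$
L_q(r)(\xi)=-d(J^*dr)(\xi,J\xi),\qquad \xi\in T_qM,
$$
where $J^*dr=dr\circ J$. For vector-valued $r$ we take it componentwise. If $f$ is $J$-holomorphic and $u=r\circ f$, then $f^*(J^*dr)=u_y\,dx-u_x\,dy$. Exterior differentiation gives the well-known identity (cf.\ \cite{IR})
\begin{equation}\label{Levi}
\Delta(r\circ f)=L_f(r)(f_x).
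\end{equation}
We shall combine it with the following estimate, in which $\|\cdot\|$ is the supremum norm on $\D$.

\begin{lemma}\label{Green}
If a real function $u\in C^2(\overline\D)$ vanishes on $b\D$, then
$$\|u\|\le\|\nabla u\|\le4\|\Delta u\|.$$
\end{lemma}

\begin{proof}
The first inequality follows by integration along radii. For the second, differentiate Green's formula
$$
u(\zeta)=\frac1{2\pi}\int_\D\log\left|\frac{\zeta-\tau}{1-\bar\tau\zeta}\right|\Delta u(\tau)\,dA(\tau).
$$
Since $|1-\bar\tau\zeta|\ge|\zeta-\tau|$, the gradient of the logarithm has length at most $2/|\zeta-\tau|$. The integral of this bound over $\D$ is at most $8\pi$.
\end{proof}

\subsection{Solution of Bishop's equation in flat coordinates}

Let $E$ be generating of codimension $m$, and let $p\in E$. Then $H_pE$ has complex dimension $n-m$. A real basis of a complement of $H_pE$ in $T_pE$, followed by a complex basis of $H_pE$, consists of $n$ vectors spanning $T_pM$ over $\C$. It therefore defines a complex linear isomorphism $T_pM\to\C^n$. Take a smooth chart centered at $p$ in which $E$ is a linear subspace, and compose it with a real linear map so that its differential at $p$ is this isomorphism. In the resulting coordinates $Z=(z,w)\in\C^m\times\C^{n-m}$ we have, near $p=0$,
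\begin{equation}\label{flat}
E=\{\re z=0\},\qquad J(0)=i,\qquad H:=H_0E=\{z=0\}.
\end{equation}

Fix a non-integer $k>2$, write $C^k$ for the H\"older space $C^k(\overline\D,\C^n)$, and set
$$
X=\{g\in C^k:\ \re g|_{b\D}=0,\ \im g(0)=0\}.
$$
We use the classical solution of the Schwarz problem: {\it the operator $\partial/\partial\bar\zeta:X\to C^{k-1}$ is an isomorphism of real Banach spaces.} It is injective because a holomorphic element of $X$ is zero. To solve $g_{\bar\zeta}=h$, take the Cauchy--Green transform of $h$, which lies in $C^k$ \cite[Theorem 1.32]{Ve}. Subtract the Schwarz integral of its real part, which is holomorphic and lies in $C^k$ by Privalov's theorem \cite[Chapter I]{Ve}, and add an imaginary constant.

\begin{proposition}\label{discs}
For $(q,v)$ near the origin of $E\times H$ there are Bishop discs $f_{q,v}$ for $E$ such that $(q,v)\mapsto f_{q,v}$ is a $C^\infty$ map into $C^k$ and
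\begin{itemize}
\item[(a)] $\|f_{q,v}-q-\zeta v\|_{C^k}\le C|v|(|q|+|v|)$; in particular $f_{q,0}\equiv q$;
\item[(b)] $f_{q,-v}(\zeta)=f_{q,v}(-\zeta)$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $F(f)=f_x+J(f)f_y$ is of class $C^\infty$ from a neighborhood of zero in $C^k$ to $C^{k-1}$, since multiplication and left composition with a $C^\infty$ function are smooth operations on H\"older spaces. Its derivative at zero is $2\,\partial/\partial\bar\zeta$. By the implicit function theorem, for small $(q,v)$ the equation
$$
F(q+\zeta v+g)=0
$$
has a unique solution $g=g_{q,v}$ in a fixed small ball about zero in $X$, and this solution is smooth in $(q,v)$. Put $f_{q,v}=q+\zeta v+g_{q,v}$. On $b\D$ each of the three summands has $\re z=0$, so $f_{q,v}$ is a Bishop disc.

Constants solve (\ref{CR}), so $g_{q,0}=0$ by uniqueness. Since $\partial/\partial\bar\zeta$ annihilates $q+\zeta v$, the derivative of $(q,v)\mapsto g_{q,v}$ vanishes at the origin. These two facts give (a). The substitution $\zeta\mapsto-\zeta$ preserves equation (\ref{CR}) and is an isometry of $X$, so uniqueness gives (b).
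\end{proof}

\section{Levi flat hypersurfaces}

\begin{theorem}\label{thmflat}
Let $\Gamma=\{r=0\}$, $dr\ne0$, be a real hypersurface in $(M,J)$ such that $L_q(r)$ vanishes on $H_q\Gamma$ for all $q\in\Gamma$. Then for every $p\in\Gamma$ and every sufficiently short $v\in H_p\Gamma$ there is a $J$-holomorphic disc $f$ with $f(0)=p$, $f_x(0)=v$ and $f(\D)\subset\Gamma$.
\end{theorem}

Thus every complex tangent direction is attained, which is the assertion of \cite{KS}. By rescaling, a vector of any length is attained on a disc of smaller radius. On $\D$ itself, Cauchy's estimate restricts the length already when $M$ is the ball of $\C^n$.

\begin{proof}
Use the coordinates (\ref{flat}) for $E=\Gamma$. The forms $\theta_1=dr$ and $\theta_2=J^*dr$ are independent, and their common kernel at $q\in\Gamma$ is $H_q\Gamma$. Complete them to a smooth coframe near $0$ and write $L(r)=\sum a_{jl}\theta_j\theta_l$ with $a_{jl}=a_{lj}$. For $j,l\ge3$ the coefficient $a_{jl}$ vanishes on $\Gamma$ by hypothesis, so it is $O(|r|)$. Every other term contains $\theta_1$ or $\theta_2$.

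Let $f$ be a $J$-holomorphic disc with values near $0$, and put $u=r\circ f$. Then $\theta_1(f_x)=u_x$ and $\theta_2(f_x)=u_y$. Hence (\ref{Levi}) gives
\begin{equation}\label{ineq}
|\Delta u|\le C|f_x|\bigl(|f_x|\,|u|+|\nabla u|\bigr),
\end{equation}
with $C$ independent of $f$. Take $f=f_{q,v}$, with $(q,v)$ so small that $\varepsilon=\|f_x\|$ satisfies $\varepsilon\le1$ and $8C\varepsilon<1$. By Lemma \ref{Green},
$$
\|\nabla u\|\le4\|\Delta u\|\le8C\varepsilon\|\nabla u\|.
$$
So $u\equiv0$, and all these discs lie in $\Gamma$.

It remains to prescribe the center and the tangent vector. Let $P(z,w)=(0,w)$. By Proposition \ref{discs}(a), the map
$$
(q,v)\mapsto\bigl(f_{q,v}(0),\,P\,\partial_xf_{q,v}(0)\bigr)\in\Gamma\times H
$$
fixes the origin, and its differential there is the identity. Hence for each small $v\in H$ some disc $f$ of the family has $f(0)=0$ and $Pf_x(0)=v$. Both $f_x(0)$ and $Jf_x(0)=f_y(0)$ are tangent to $\Gamma$. Therefore $f_x(0)\in H$, and $f_x(0)=v$.
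\end{proof}

\noindent{\bf Remark.} Lemma 3.3 of \cite{KS} states that every Bishop disc with values close to $p$ lies in $\Gamma$, with no bound on its derivatives. We did not need this, but it also follows from (\ref{ineq}), with the barrier used in \cite{KS}. Suppose $|f|\le\delta$ and put $\varphi=2\delta^2-|f|^2$. Since $L_0(|Z|^2)(\xi)=4|\xi|^2$, for small $\delta$ we have $\Delta\varphi\le-|f_x|^2$ and $|\nabla\varphi|\le C'\delta|f_x|$. If $u\not\equiv0$, we may choose the sign of $r$ so that $\lambda=\max(u/\varphi)>0$. Then $\psi=u-\lambda\varphi$ is non-positive, vanishes at an interior point, and is negative on $b\D$. By (\ref{ineq}),
$$
\Delta\psi+C|f_x|\,|\nabla\psi|-C|f_x|^2\psi\ \ge\ \lambda|f_x|^2\bigl(1-2C\delta^2-CC'\delta\bigr)\ \ge\ 0
$$
for small $\delta$ independent of $f$. This contradicts Hopf's maximum principle \cite[Theorem 3.5]{GT}: a solution of $\Delta\psi+b\cdot\nabla\psi+c\psi\ge0$, with $b$ and $c\le0$ locally bounded, is constant if it attains a non-negative interior maximum.

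\section{Manifolds with non-zero Levi form}

\begin{theorem}\label{thmmain}
Let $E$ be a generating submanifold of $(M,J)$, with defining function $r=(r^1,\dots,r^m)$ near a point $p\in E$. Suppose that $\ell:=L_p(r)(v)\in\R^m$ is non-zero for some $v\in H_pE$. Then there is a $C^\infty$ generating submanifold with boundary $\widetilde E$, of dimension $\dim E+1$, whose boundary is a neighborhood of $p$ in $E$ and each of whose points is the center of a Bishop disc for $E$. Moreover, $\widetilde E$ has an inward tangent vector $\nu$ at $p$ with $dr(\nu)=-\ell/4$.
\end{theorem}

Smoothness up to the boundary comes from the following lemma of Whitney \cite{Wh}, whose proof we recall.

\begin{lemma}\label{even}
Let $c(q,t)$ be smooth near the origin of $\R^d\times\R$ and even in $t$. Then $\Phi(q,s)=c(q,\sqrt s)$, $s\ge0$, is of class $C^\infty$ up to $s=0$.
\end{lemma}

\begin{proof}
Since $c_t(q,0)=0$, the function
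$$
Dc:=\frac{c_t}{2t}=\frac12\int_0^1c_{tt}(q,\tau t)\,d\tau
$$
is again smooth and even in $t$. By induction, $\partial_q^\alpha\partial_s^j\Phi(q,s)=(\partial_q^\alpha D^jc)(q,\sqrt s)$ for $s>0$. All these derivatives extend continuously to $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Use the coordinates (\ref{flat}). By Proposition \ref{discs}, the center $f_{q,tv}(0)$ is smooth in $(q,t)\in E\times\R$ near the origin, is even in $t$, and equals $q$ for $t=0$. By Lemma \ref{even}, the map
$$
\Phi(q,s)=f_{q,\sqrt s\,v}(0),\qquad q\in E,\quad s\ge0,
$$
is smooth up to $s=0$, and $\Phi(q,0)=q$.

We show that $\nu=\Phi_s(0,0)$ is not tangent to $E$. The function $u_t=r\circ f_{0,tv}$ vanishes on $b\D$. By Proposition \ref{discs}(a), $f_{0,tv}=t\zeta v+O(t^2)$ in $C^1(\overline\D)$. So (\ref{Levi}) gives
$$
\Delta u_t=t^2\ell+O(|t|^3)
$$
uniformly on $\D$. Lemma \ref{Green}, applied to the components of $u_t-t^2\ell\,(|\zeta|^2-1)/4$, shows that this difference is $O(|t|^3)$. At $\zeta=0$ we obtain
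$$
r(\Phi(0,s))=-s\ell/4+O(s^{3/2}).
$$
Hence $dr(\nu)=-\ell/4\ne0$, and $\nu\notin T_0E$.

The differential of $\Phi$ at $(0,0)$ is therefore injective. So $\Phi$ embeds $V\times[0,s_0)$ for a small neighborhood $V$ of $0$ in $E$ and a small $s_0>0$. The image $\widetilde E$ is a smooth manifold of dimension $\dim E+1$ with boundary $V$, and it consists of centers of Bishop discs. Finally, $T_0\widetilde E$ contains $T_0E$, and being generating is an open condition. Thus $\widetilde E$ is generating if $V$ and $s_0$ are small enough.
\end{proof}

\noindent{\bf Remark.} The points of $V$ appear above as centers of constant discs. Those near $p$ also lie on boundaries of non-constant ones. Indeed, by Proposition \ref{discs}(a) the disc $f_{q,tv}$ is non-constant for small $q$ and small $t\ne0$. The map $q\mapsto f_{q,tv}(1)\in E$ tends to the identity in $C^1$ as $t\to0$, so for small $t$ its image contains a neighborhood of $p$ in $E$.

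\end{document}
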